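# The charm decay constant of the η′ at next-to-leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The "intrinsic charm" mechanism of $B\to K\eta'$ is governed by the decay constant $f^{(c)}_{\eta'}$ of the charm axial current. We complete the next order of its heavy quark expansion, which consists of the terms $\alpha_s/m_c^2$, $1/m_c^4$ and $\alpha_s^2$. The two-loop coefficient of the leading operator is $1+\frac{5}{12}\alpha_s/\pi$. The $1/m_c^4$ term is derived for an arbitrary gluon field. The three-gluon operator $G\tilde GG$ first enters there, with a coefficient smaller by $m_{\eta'}^2/180m_c^2$ than was originally proposed. With phenomenological input we estimate $f^{(c)}_{\eta'}=-2.6\pm0.8$ MeV at the scale $m_c$ and $-6.8\pm0.9$ MeV at the scale $m_b$.

## 1. Introduction

The subject of this paper is the charm decay constant of $P=\eta,\eta'$,

$$\langle0|\bar c\gamma_\mu\gamma_5c|P(p)\rangle=if_P^{(c)}p_\mu .\tag{1}$$

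Halperin and Zhitnitsky [1] observed that the transition $b\to c\bar cs$ would explain the large rate of $B\to K\eta'$ if $f^{(c)}_{\eta'}$ were about 140 MeV. They related it, at order $1/m_c^2$, to the operator $g^3f^{abc}G^a\tilde G^bG^c$ and estimated 50–180 MeV. Franz, Pobylitsa, Polyakov and Goeke [2,3] then showed that this operator is absent at that order. The correct leading term is

$$f_P^{(c)}=-\frac{a_P}{12m_c^2},\qquad a_P=\langle0|\frac{\alpha_s}{4\pi}G\tilde G|P\rangle ,\tag{2}$$

which is about $-3$ MeV for the $\eta'$. It also follows from the one-loop triangle graph with two on-shell gluons [4,5], and that graph is still what current applications use [6].

There are reasons to go beyond (2). The coefficient $1/12$ is small, while $\alpha_s(m_c)/\pi$ and $m_{\eta'}^2/4m_c^2$ both exceed 0.1. Moreover, the three-gluon matrix element estimated in [1] is so large that it might matter even at the next order.

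Let $m=m_c(\mu)$ be the $\overline{\rm MS}$ mass, $a_s=\alpha_s(\mu)/\pi$ and $L=\ln(\mu^2/m^2)$. Our result for $\mu\sim m$ is

$$\boxed{\begin{aligned}f_P^{(c)}(\mu)={}&-\frac1{12m^2}\Big\{\Big[1+a_s\Big(\frac5{12}-2L\Big)\Big]a_P+a_sd_P\Big\}\\&-\frac{2m_P^2a_P-w_P-8t_P}{180\,m^4}+a_s^2\Big(\frac14-\frac L2\Big)\Sigma_P .\end{aligned}}\tag{3}$$

Here $\Sigma_P=f_P^{(u)}+f_P^{(d)}+f_P^{(s)}$, $d_P$ is a quark-gluon matrix element, and $w_P$, $t_P$ are three-gluon matrix elements. The omitted terms are of orders $a_s^3$, $a_s^2/m^2$, $a_s/m^4$ and $1/m^6$.

To our knowledge, the two-loop coefficient of $a_P$, the complete $1/m^4$ term and the formula (3) as a whole are new. We obtain the two-loop coefficient by matching to the published amplitude for pseudoscalar Higgs production. The operator behind $d_P$ was found in [2]. The term $m_P^2a_P$ is contained in the triangle graph. The coefficient of $\Sigma_P$ is known from the decoupling of heavy quarks [7,8].

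We proceed as follows. Sect. 2 recalls the leading order and determines which graphs are needed at the next one. Sect. 3 treats the charm loop to order $1/m^4$, and Sect. 4 the radiative corrections. In Sect. 5 we estimate the matrix elements, and Sect. 6 concludes. The heat kernel calculation is given in the Appendix.

## 2. The standard approach to $f^{(c)}_{\eta'}$

We work in Euclidean space, with anti-Hermitian fields and the Lagrangian

$$-\frac1{2g^2}{\rm tr}F_{\mu\nu}F_{\mu\nu}+\sum_q\bar q(\gamma\cdot D+m_q)q,\qquad F_{\mu\nu}=[D_\mu,D_\nu].$$

Write $\gamma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$ and

$$(\gamma\cdot D)^2=D^2+E,\qquad E=\tfrac12\gamma_{\mu\nu}F_{\mu\nu},\qquad j_\nu=D_\mu F_{\mu\nu}.$$

The symbol tr denotes the colour trace, and ${\rm tr}_5$ the colour and spin trace with $\gamma_5$ inserted. We split $F=F^++F^-$ into the dual parts that act in $E$ on spinors with $\gamma_5=\pm1$. Thus $\hat F=F^+-F^-$ is the dual field strength. We also put $Z^\pm_{\mu\nu}=[F^\pm_{\mu\rho},F^\pm_{\rho\nu}]$.

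The operators that will appear are

$$\begin{gathered}Q=\frac{{\rm tr}_5E^2}{16\pi^2},\qquad W=\frac{{\rm tr}_5E^3}{16\pi^2},\qquad T_{\mu\nu}=\frac{{\rm tr}\,(F^-_{\mu\rho}Z^+_{\rho\nu}-F^+_{\mu\rho}Z^-_{\rho\nu})}{16\pi^2},\\ J_\mu=\sum_{u,d,s}\bar q\gamma_\mu\gamma_5q,\qquad O_\mu=\sum_{u,d,s}\bar q\hat F_{\mu\nu}\gamma_\nu q .\end{gathered}\tag{4}$$

$Q$ is the operator $(\alpha_s/4\pi)G\tilde G$. Up to a sign convention, $16\pi^2W$ is the three-gluon operator of [1].

We use the $\overline{\rm MS}$ scheme with Larin's finite renormalization [9], in which the current $J^{(c)}_\mu=\bar c\gamma_\mu\gamma_5c$ obeys

$$\partial_\mu J^{(c)}_\mu=2m\,\bar c\gamma_5c+Q .\tag{5}$$

Between the vacuum and the meson, $\Box=\partial^2$ becomes $m_P^2$. We define the matrix elements by

$$\begin{gathered}\partial\cdot J^{(c)}\to m_P^2f_P^{(c)},\qquad \partial\cdot J\to m_P^2\Sigma_P,\qquad \partial\cdot O\to m_P^2d_P,\\ Q\to a_P,\qquad W\to w_P,\qquad \partial_\mu\partial_\nu T_{\mu\nu}\to m_P^2t_P ,\end{gathered}\tag{6}$$

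with the phase of the state chosen so that $\Sigma_P>0$. They refer to the physical meson, so insertions of the $1/m^2$ terms of the effective Lagrangian are already included in them.

The standard argument [2,3] expands $J^{(c)}_\mu$ in local gauge invariant axial vectors. Every term in $\partial\cdot J^{(c)}$ is then the divergence of such a vector. This excludes $W/m^2$, because $W$ has a nonzero integral over an instanton. The leading operator is $\partial_\mu Q/m^2$, which gives (2).

To continue, we count the matrix element of an operator of dimension $n$, built from $F$ and light quarks, as $\Lambda^n$. In particular $a_P$ carries no factor $a_s$, since the anomaly equation gives $a_P\simeq m_P^2f_P^{(u)}$. The expansion is a double series in $a_s$ and $\lambda=\Lambda^2/m^2$. Eq. (2) is of order $\lambda$, and the next order consists of $\lambda^2$, $a_s\lambda$ and $a_s^2$.

The coefficients come from graphs that contain the charm loop and cannot be split by cutting one light line. Each gluon propagator carries $g^2$ and each gluon vertex $g^{-2}$. Such a graph can have external light quarks only if at least two gluons join them to the charm loop, which costs $a_s^2$. At orders $a_s^0$ and $a_s$ the expansion is therefore purely gluonic. Light quarks enter at these orders only through the equation of motion

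$${\rm tr}(j_\nu X)=-\frac{g^2}2\sum_{u,d,s}\bar q\gamma_\nu Xq ,\tag{7}$$

valid for any $X$ in the colour algebra. Each factor $j_\nu$ thus costs one power of $a_s$.

There is no gauge invariant gluonic axial vector of dimension three. So exactly three things are needed:

1. the one-loop expansion through dimension seven;
2. the two-loop coefficients of the gluonic operators of dimension five that do not contain $j_\nu$;
3. the two-loop coefficient of $J_\mu$.

## 3. The charm loop to order $1/m_c^4$

In a fixed gluon field,

$$2m\,\bar c\gamma_5c=-2m^2\int_0^\infty dt\,e^{-tm^2}\,{\rm tr}_5\langle x|e^{t(D^2+E)}|x\rangle .$$

Write the small-$t$ expansion of the trace as $(4\pi t)^{-2}\sum_{n\ge2}t^nX_n$. The term $X_2=8\pi^2Q$ cancels the anomaly in (5), leaving

$$\partial\cdot J^{(c)}=-\frac1{8\pi^2}\Big(\frac{X_3}{m^2}+\frac{2X_4}{m^4}+\dots\Big).\tag{8}$$

In the Appendix we derive the following identities, valid for an arbitrary gluon field:

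$$12X_3=\partial_\mu\big(8\pi^2\partial_\mu Q-4\,{\rm tr}\,\hat F_{\mu\nu}j_\nu\big),\tag{9}$$

$$360X_4=8\pi^2\big(2\Box^2Q-\Box W-8\,\partial_\mu\partial_\nu T_{\mu\nu}\big)+\partial_\mu Y_\mu .\tag{10}$$

Here

$$Y_\mu={\rm tr}_5\big[4E\,D_\mu N+3(M+N)\gamma_{\mu\nu}j_\nu\big]-4\,{\rm tr}\,F_{\mu\rho}[\hat F_{\rho\sigma},j_\sigma],\tag{11}$$

with $N=\gamma_{\mu\nu}D_\mu j_\nu$ and $M=\frac12\gamma_{\mu\nu}[F_{\mu\rho},F_{\rho\nu}]$.

Eq. (9) agrees with [2,3]. By (7), its second term is $2g^2\partial\cdot O=8\pi^2a_s\,\partial\cdot O$. Every term of $Y_\mu$ contains $j_\nu$, so $Y_\mu$ contributes only at order $a_s\lambda^2$.

The divergence also determines the current itself. Modulo $j_\nu$ and terms with more fields, $D^kF^+$ transforms in the Lorentz representation $(1+\frac k2,\frac k2)$, and $D^kF^-$ in its mirror image. At dimension five the vector $(\frac12,\frac12)$ occurs once in $F^+DF^+$ and not at all in $F^+DF^-$. Hence $\partial_\mu Q$ is the only gluonic axial vector of that dimension, apart from ${\rm tr}\,\hat F_{\mu\nu}j_\nu$.

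At dimension seven, charge conjugation requires three fields to be coupled by $f^{abc}$. The vector then occurs once in each of

$$DF^+D^2F^+,\qquad F^+F^+DF^+,\qquad F^+F^-DF^+$$

and in their mirror images, and in no other product. So there are three axial vectors modulo $j_\nu$.

The operators $\partial_\mu\Box Q$, $\partial_\mu W$ and $\partial_\nu T_{\mu\nu}$ have linearly independent divergences. Only the first has a tree matrix element with two gluons. Of the other two, the second couples to three gluons of equal helicity and the third to helicities $++-$ and $--+$. They therefore form a basis, and the charm loop gives

$$J^{(c)}_\mu=-\frac{\partial_\mu Q+a_sO_\mu}{12m^2}-\frac{2\partial_\mu\Box Q-\partial_\mu W-8\partial_\nu T_{\mu\nu}}{180m^4}+O(a_s\lambda^2,\lambda^3).\tag{12}$$

Two consequences follow. First, the operator of [1] does contribute to $f^{(c)}_P$, but as $w_P/180m^4$ in place of a term of magnitude $|w_P|/m_P^2m^2$. Second, the whole $1/m^4$ term in (12) is a total derivative. It drops out of forward matrix elements, such as the charm contribution to the proton spin.

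Eq. (10) passes three checks.

(i) The heat kernel produces terms that are not divergences, including terms with four field strengths. They cancel in $X_4$, as the argument of Sect. 2 requires; see (A.8) and (A.9).

(ii) For two on-shell gluons of invariant mass squared $s=4m^2\tau$, Eqs. (8)–(10) give $-Q(\tau/3+8\tau^2/45)$. This is the expansion of the triangle graph, $Q(1-\tau^{-1}\arcsin^2\sqrt\tau)$.

(iii) For $F^-=0$, the nonzero modes of the Dirac operator are generated by those of the scalar operator $D^2$ [10]. It follows that

$$\partial_t\,{\rm tr}_5\langle x|e^{t(D^2+E)}|x\rangle=-\Box\,{\rm tr}\langle x|e^{tD^2}|x\rangle .$$

For $j_\nu=0$ the standard third heat coefficient of $D^2$ [11] has trace $(\Box\,{\rm tr}F^2+{\rm tr}F^3)/90$, where $F^2=F_{\mu\nu}F_{\mu\nu}$ and $F^3=F_{\mu\nu}F_{\nu\rho}F_{\rho\mu}$. Hence $180X_4=-\Box^2{\rm tr}F^2-\Box\,{\rm tr}F^3$. In such a field ${\rm tr}_5E^2=-2\,{\rm tr}F^2$, ${\rm tr}_5E^3=4\,{\rm tr}F^3$ and $T_{\mu\nu}=0$, so (10) gives the same. This confirms the coefficient of $W$ independently.

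## 4. Radiative corrections

By Sect. 3, the only unknown of order $a_s\lambda$ is the number $c_1$ in

$$J^{(c)}_\mu\supset-\frac{1+c_1a_s}{12m^2}\,\partial_\mu Q .$$

We fix it from the matrix element of (5) with two on-shell gluons, at relative order $a_s$. Three observations make this possible without a new loop integral.

First, the operator $Q$ in (5) coincides with the three-flavour one to this accuracy. An irreducible graph connecting it to a charm loop needs two gluon propagators and is of order $a_s^2$. Charm loops on the external legs only convert the four-flavour coupling and fields into the three-flavour ones.

Second, $a_sO_\mu$ does not contribute. Its one-loop matrix element with two on-shell gluons is a massless quark loop attached to a single light-like momentum, and vanishes. The counterterm for this loop is proportional to ${\rm tr}\,\hat F_{\mu\nu}j_\nu$ and vanishes on shell as well.

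Third, the matrix element of $\Box Q$ is exactly $s$ times that of $Q$, including all infrared singularities.

Consequently

$$\langle gg|2m\,\bar c\gamma_5c|0\rangle=-\langle gg|Q|0\rangle\Big[1+\frac\tau3(1+c_1a_s)+O(\tau^2,a_s^2)\Big].\tag{13}$$

The left-hand side is the amplitude for producing a pseudoscalar Higgs boson in gluon fusion, known at two loops for any quark mass [12–14]. It is the product of an infrared factor independent of the mass and a finite function $H$. In the normalization $H=1$ at lowest order and $\tau=0$, Eqs. (7), (19) and (21)–(23) of Ref. [15] give

$$H=1+\frac{\tau_p}3+a_s\Big[\frac43C_F\tau_p+C_A\Big(1+\frac{\tau_p}{12}\Big)\Big]+O(\tau_p^2),\tag{14}$$

where $\tau_p=s/4m_{\rm pole}^2$. (The variable called $\tau$ in [15] is $1/\tau_p$.) Expanding the closed formula (3.8) of Ref. [13] gives $6+73\tau_p/18$ for twice the square bracket, in agreement with (14).

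The bracket in (13) is the ratio of the amplitude to its value at $\tau=0$. The infrared factor cancels in this ratio:

$$\frac{H(\tau_p)}{H(0)}=1+\frac{\tau_p}3\Big[1+a_s\Big(4C_F-\frac34C_A\Big)\Big].$$

Substituting $m_{\rm pole}=m[1+a_sC_F(1+\frac34L)]$, we obtain

$$c_1=2C_F-\frac34C_A-\frac32C_FL=\frac5{12}-2L .\tag{15}$$

The logarithm cancels the running of $1/m^2$. The constant is small because the two colour structures nearly cancel. With the pole mass it would be $37/12$.

It remains to add the term with no power suppression. Eqs. (15) and (19) of Ref. [7], rewritten in our normalization, state that for $m\to\infty$

$$2m\,\bar c\gamma_5c\to-Q+a_s^2\Big(\frac14-\frac L2\Big)\partial\cdot J .$$

The operator $Q$ in (5) acquires a charm-induced coupling to light quarks only at order $a_s^3$. Therefore

$$J^{(c)}_\mu\supset a_s^2\Big(\frac14-\frac L2\Big)J_\mu .\tag{16}$$

The logarithm agrees with the anomalous dimension of the singlet current, Eq. (20) below. The same effect is familiar from the axial charges of the nucleon [8].

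Combining (12), (15) and (16), and taking the matrix elements (6), we arrive at Eq. (3).

## 5. How large is $f^{(c)}_{\eta'}$?

The coefficients in (3) are exact. The numbers in this section are estimates, since several of the matrix elements have not been determined directly.

We take $\mu=m=1.273$ GeV and $\alpha_s(m)=0.39$. The mixing parameters of Feldmann, Kroll and Stech [16], as tabulated in [5], give in our sign convention

$$a_{\eta'}=0.057\ {\rm GeV}^3,\quad \Sigma_{\eta'}=262\ {\rm MeV},\quad a_\eta=0.022\ {\rm GeV}^3,\quad\Sigma_\eta=42\ {\rm MeV}.\tag{17}$$

We assign these values to the scale $m$.

For massless quarks, $O_\mu$ is the charge conjugation even part of $-\sum\bar q\gamma_\mu\gamma_5D^2q$. It is thus the usual twist-four operator, whose ratio to the axial current in the pion is $\delta^2\simeq0.2\ {\rm GeV}^2$ [17]. The singlet value may differ, so we use $d_P=(0.2\pm0.2)\ {\rm GeV}^2\times\Sigma_P$.

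For $w_{\eta'}$ we adopt the estimate of [1] itself. The range 50–180 MeV quoted there means $|w_{\eta'}|=0.07$–$0.26\ {\rm GeV}^5$. In (3) this contributes only 0.15–0.55 MeV. We treat the upper value as an uncertainty of either sign, and rescale it by $a_\eta/a_{\eta'}$ for the $\eta$.

The matrix element $t_P$ reduces to one of leading twist. Put

$$\theta_{\mu\nu\rho}={\rm tr}\,(F^+_{\mu\sigma}D_\rho F^-_{\sigma\nu}-D_\rho F^+_{\mu\sigma}\,F^-_{\sigma\nu}).$$

Modulo $j_\nu$ this tensor is traceless and $D^2F^\pm=-2Z^\pm$, so that $\partial_\rho\theta_{\mu\nu\rho}=32\pi^2T_{\mu\nu}$. Its contraction with a null vector $n$ is $\frac14g^2\hat G^a_{n\sigma}\overleftrightarrow D_nG^a_{n\sigma}$, where $\overleftrightarrow D=\overrightarrow D-\overleftarrow D$. Let the matrix element of $\hat G^a_{n\sigma}\overleftrightarrow D_nG^a_{n\sigma}$ be $b_P(pn)^3$, up to a phase. Then $b_P$ is the lowest moment of the two-gluon distribution amplitude [18].

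The traceless part of $p_\mu p_\nu p_\rho$, contracted with three momenta, equals $p^6/2$. Hence

$$|t_P|=\frac{a_s}{64}|b_P|m_P^4 .\tag{18}$$

Even for $|b_P|=\Sigma_P$ this contributes less than 0.01 MeV.

The terms of (3), in MeV, are as follows.

| Term | $\eta'$ | $\eta$ |
|---|---|---|
| leading order, Eq. (2) | $-2.93$ | $-1.13$ |
| $a_sa_P/m^2$ | $-0.15$ | $-0.06$ |
| $a_sd_P/m^2$ | $-0.33\pm0.33$ | $-0.05\pm0.05$ |
| $m_P^2a_P/m^4$ | $-0.22$ | $-0.03$ |
| $w_P/m^4$ | $\pm0.55$ | $\pm0.21$ |
| $a_s^2\Sigma_P$ | $+1.01$ | $+0.16$ |

Of the five corrections, the triangle graph contains only the entry $m_P^2a_P/m^4$. Allowing $\pm a_s^3\Sigma_P$ for the next order and adding the uncertainties in quadrature, we find

$$f^{(c)}_{\eta'}(m_c)=-2.6\pm0.8\ {\rm MeV},\qquad f^{(c)}_\eta(m_c)=-1.1\pm0.2\ {\rm MeV}.\tag{19}$$

These errors are for the fixed input (17). The lattice values $a_{\eta'}=0.038(8)\ {\rm GeV}^3$ and $\Sigma_{\eta'}\simeq243$ MeV [19], quoted at 2 GeV, would move the central value for the $\eta'$ to about $-1.6$ MeV.

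In $B$ decays the natural scale is $m_b$. The four-flavour singlet $\Sigma^{(4)}=\Sigma_P+f_P^{(c)}$ obeys [9]

$$\frac{d\ln\Sigma^{(4)}}{d\ln\mu^2}=-n_f\Big[\frac{a_s^2}2+\Big(\frac{59}{24}-\frac{n_f}{36}\Big)a_s^3\Big],\qquad n_f=4,\tag{20}$$

while the nonsinglet combination $f_P^{(c)}-\Sigma^{(4)}/4$ does not run. With the two-loop $\beta$ function and $a_c=a_s(m_c)$, this integrates to

$$f_P^{(c)}(\mu)=f_P^{(c)}(m_c)+\frac{\Sigma^{(4)}(m_c)}4\Big\{\exp\Big[\frac{24}{25}\Big(a_s-a_c+\frac{2839}{1800}(a_s^2-a_c^2)\Big)\Big]-1\Big\}.$$

For $\alpha_s(m_b)=0.225$ the shift for the $\eta'$ is $-4.1$ MeV, of which $-3.2$ MeV comes from the leading logarithms. Allowing another 0.3 MeV for higher logarithms, we obtain

$$f^{(c)}_{\eta'}(m_b)=-6.8\pm0.9\ {\rm MeV}.\tag{21}$$

At this scale the evolution contributes more than the power term (2).

The factorization formula of [1] reads ${\rm Br}(B\to K\eta')\simeq3.9\cdot10^{-3}(f^{(c)}_{\eta'}/1\ {\rm GeV})^2$. With (21) it gives about $2\cdot10^{-7}$, more than two orders of magnitude below the observed rate. This figure is only indicative, because in a complete amplitude the dependence on $\mu$ cancels against radiative corrections to the weak vertex.

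## 6. Conclusions

We have obtained the charm decay constants of the $\eta$ and $\eta'$ through next-to-leading order in $\alpha_s$ and $1/m_c^2$, Eq. (3). The two-loop correction to the leading operator is about five per cent. The $1/m_c^4$ term consists of three gluonic operators, all of them total derivatives. One of them is the operator proposed in [1], whose effect is about 300 times smaller than was found there.

The smallness of the intrinsic charm amplitude in $B\to K\eta'$, argued at leading order in [2,4,5], therefore survives the next order. It does so even if the three-gluon matrix element is as large as proposed in [1]. The largest correction is the $\alpha_s^2$ term, which makes it necessary to quote $f^{(c)}_{\eta'}$ at a definite scale. Further progress requires lattice values of $w_{\eta'}$ and $d_{\eta'}$ and a more precise $a_{\eta'}$.

## Appendix

Here we derive (9)–(11). General heat kernel coefficients are available in [11,20]. We need only the terms with at least two factors of $E$, since the others vanish under ${\rm tr}_5$, and we calculate them directly. Until Eq. (A.4) the trace ${\rm tr}_5$ is understood.

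**The heat kernel.** Set $x=0$ and $t=1$, so that $X_n$ is the term of dimension $2n$. In the Fock–Schwinger gauge, $E(y)=e^{y\cdot D}E$. The term with $k$ insertions of $E$ is an integral over proper times $u_0+\dots+u_k=1$, with

$$\int\prod_iu_i^{n_i}=\frac{\prod_in_i!}{(k+\sum_in_i)!}.$$

The insertion points are Gaussian variables with $\langle y_{i\mu}y_{j\nu}\rangle=2g_{ij}\delta_{\mu\nu}$, where $g_{ij}=(u_0+\dots+u_{i-1})(u_j+\dots+u_k)$ for $i\le j$.

The lowest coefficients follow at once:

$$X_2=\tfrac12E^2,\qquad X_3=\tfrac1{24}\Box E^2+\tfrac1{12}E\,D^2E+\tfrac16E^3 .\tag{A.1}$$

In $X_4$, the term $k=4$ gives $E^4/24$. For $k=3$ one has $\sum_i\int g_{ii}=10/120$ and $\sum_{i<j}\int g_{ij}=5/120$, which gives

$$\tfrac1{12}(E^2D^2E+E\,D_\mu E\,D_\mu E)=\tfrac1{72}\Box E^3+\tfrac1{24}E^2D^2E .$$

For $k=2$ we need the kernel of $e^{uD^2}$ between points $y$ and $z$. With $r=y-z$, it is the free kernel times

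$$\begin{aligned}1&+\tfrac12y_\mu z_\nu F_{\mu\nu}+\tfrac16(y+z)_\rho y_\mu z_\nu D_\rho F_{\mu\nu}+\tfrac18(y_\mu z_\nu F_{\mu\nu})^2\\&-\tfrac u6\,r\cdot j+\tfrac u{12}(r_\mu F_{\mu\nu})^2+\tfrac{u^2}{12}F_{\mu\nu}F_{\mu\nu}.\end{aligned}\tag{A.2}$$

The first line is the straight Wilson line, and the second comes from the first two DeWitt coefficients [11]. Terms linear in $DDF$ are omitted because they average to $D_\mu D_\nu F_{\mu\nu}=0$. Three such kernels occur, along the path $0,y_1,y_2,0$.

In units of $1/720$, the required integrals are

$$\textstyle\int g_{11}^2=\int g_{22}^2=12,\quad \int g_{11}g_{22}=10,\quad \int g_{12}^2=4,\quad\int g_{11}g_{12}=\int g_{12}g_{22}=6 .$$

The unit term of (A.2) therefore gives, in the same units,

$$12E\,S_4+10(D^2E)^2+8S_{\mu\nu}S_{\mu\nu}+24D_\mu E\,S_\mu .$$

Here $S_{\mu\nu}$, $S_\mu$ and $S_4$ are the fully symmetrized forms of $D_\mu D_\nu E$, $D_\mu D^2E$ and $D^2D^2E$:

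$$\begin{aligned}S_{\mu\nu}&=D_\mu D_\nu E-\tfrac12[F_{\mu\nu},E],\\ S_\mu&=D_\mu D^2E+[F_{\nu\mu},D_\nu E]+\tfrac13[j_\mu,E],\\ S_4&=D^2D^2E-\tfrac23[j_\mu,D_\mu E]-\tfrac12[F_{\mu\nu},[F_{\mu\nu},E]].\end{aligned}$$

Introduce

$$\begin{gathered}U=\Box^2E^2+2\Box(E\,D^2E)+2E\,D^2D^2E+(D^2E)^2,\\ I_1=F_{\mu\nu}D_\mu E\,D_\nu E,\quad I_2=j_\mu[E,D_\mu E],\quad I_3=E^2F_{\mu\nu}F_{\mu\nu},\quad I_4=(EF_{\mu\nu})^2 .\end{gathered}$$

Using $D^2D_\mu E=D_\mu D^2E+2[F_{\nu\mu},D_\nu E]+[j_\mu,E]$, one finds

$$\begin{aligned}2U={}&12E\,D^2D^2E+10(D^2E)^2+8(D_\mu D_\nu E)^2+24D_\mu E\,D_\mu D^2E\\&+16D_\mu E\,[F_{\nu\mu},D_\nu E]+8D_\mu E\,[j_\mu,E].\end{aligned}$$

Comparison of these expressions gives the first row of the table below. The other rows are Gaussian averages of the remaining terms of (A.2), with $\Delta=g_{11}g_{22}-g_{12}^2$ and $\int\Delta=6/720$.

| Term of (A.2) | Contribution to $720X_4$ |
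|---|---|
| $1$ | $2U+16I_1+8I_2-8I_3+8I_4$ |
| $yFz$, with weight $2\Delta$ | $-12I_1$ |
| $DF$, with weight $\frac23\Delta$ | $-4I_2$ |
| $r\cdot j$, outer and middle kernels | $(-4-4)I_2$ |
| last two terms, outer and middle kernels | $(18+9)I_3$ |
| $(yFz)^2$, with weight $\frac12\Delta$ | $3I_3$ |

Adding all contributions,

$$360X_4=15E^4+5\Box E^3+15E^2D^2E+U+2I_1-2I_2+11I_3+4I_4 .\tag{A.3}$$

**Reduction to a divergence.** The Bianchi identity gives $D^2E=N-2M$. The matrix $E^2-M$ is a multiple of the unit spin matrix for each chirality. Hence $E^2$ may be replaced by $M$ when it multiplies $E$, $M$ or $N$ under the trace. In (A.1) the cubic terms then cancel:

$$12X_3=\Box X_2+EN .\tag{A.4}$$

Since the spin trace of $\gamma_5\gamma_{\mu\nu}E$ is $-4\hat F_{\mu\nu}$ and $D_\mu\hat F_{\mu\nu}=0$, this is Eq. (9).

For $X_4$, define $V_\mu={\rm tr}_5F_{\mu\nu}[E,D_\nu E]$. The product rule gives

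$$\begin{aligned}\partial\cdot V&=2I_1+I_2-I_3+I_4,\\ {\rm tr}_5E\,D^2(E^2)&={\rm tr}_5(\tfrac13\Box E^3+E^2D^2E),\\ {\rm tr}_5E\,D^2N&={\rm tr}_5[\partial_\mu(E\,D_\mu N-D_\mu E\,N)+N\,D^2E].\end{aligned}$$

Substituting these and $D^2E=N-2M$ in (A.3), we get

$$\begin{aligned}360X_4={}&{\rm tr}_5\big[\Box^2E^2-\tfrac13\Box E^3+4\partial_\mu(E\,D_\mu N)\big]+\partial\cdot V\\&+3\big\{{\rm tr}_5(M+N)N-I_2\big\}+\big\{{\rm tr}_5(15E^4-18M^2)+12I_3+3I_4\big\}.\end{aligned}\tag{A.5}$$

To simplify the braces and $V_\mu$, consider the subspace $\gamma_5=1$; the opposite chirality is its mirror image. There $\gamma_{\mu\nu}=i\eta^i_{\mu\nu}\sigma_i$, and the 't Hooft matrices obey $\eta^i\eta^j=-\delta_{ij}-\epsilon_{ijk}\eta^k$. Writing $E=\sigma_i\phi_i$ and $M=\sigma_iM_i$, we have

$$M_k=i\epsilon_{ijk}\phi_i\phi_j,\quad F^+=-\tfrac i2\eta^i\phi_i,\quad Z^+=-\tfrac i2\eta^iM_i,\quad \eta^i_{\mu\nu}D_\nu\phi_i=-ij_\mu .\tag{A.6}$$

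Differentiating $Z^+$ and using $\epsilon_{ijk}\eta^k=-\eta^i\eta^j-\delta_{ij}$ gives

$$D_\nu Z^+_{\mu\nu}=-\tfrac12[\phi_i,D_\mu\phi_i]-[F^+_{\mu\nu},j_\nu].\tag{A.7}$$

Let $A={\rm tr}(\phi_i\phi_i)^2$ and $B={\rm tr}\,\phi_i\phi_j\phi_i\phi_j$. The parts of $E^4$, $M^2$, $I_3$ and $I_4$ that contain only $F^+$ are twice $2A-B$, $A-B$, $-A$ and $-B$, respectively. The mixed parts of $I_3$ and $I_4$ are symmetric under $F^+\leftrightarrow F^-$ and cancel between the two chiralities. The second brace in (A.5) therefore vanishes:

$$15(2A-B)-18(A-B)-12A-3B=0 .\tag{A.8}$$

For the first brace, move the derivative off one factor $N=\gamma_{\mu\nu}D_\mu j_\nu$. With $R={\rm tr}\,j_\mu[\hat F_{\mu\nu},j_\nu]$,

$$\begin{aligned}{\rm tr}_5MN&=\partial_\mu{\rm tr}_5M\gamma_{\mu\nu}j_\nu+I_2+4R,\\ {\rm tr}_5N^2&=\partial_\mu{\rm tr}_5N\gamma_{\mu\nu}j_\nu-4R .\end{aligned}\tag{A.9}$$

The first line uses (A.7). In the second, the spin trace is totally antisymmetric and turns the two derivatives of $j$ into a commutator with $F$. The first brace is thus $\partial_\mu{\rm tr}_5(M+N)\gamma_{\mu\nu}j_\nu$.

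Finally, the positive chirality part of $V_\mu$ is $2\,{\rm tr}F_{\mu\rho}[\phi_i,D_\rho\phi_i]$. By (A.7) and the Bianchi identity it equals

$$-4\partial_\nu{\rm tr}F_{\mu\rho}Z^+_{\rho\nu}-2\,{\rm tr}(D_\mu F^+_{\rho\nu})Z^+_{\rho\nu}-4\,{\rm tr}F_{\mu\rho}[F^+_{\rho\sigma},j_\sigma].$$

Let $e=2\,{\rm tr}\,\phi_iM_i$ be the positive chirality part of ${\rm tr}_5E^3$. From (A.6),

$${\rm tr}F^+_{\mu\rho}Z^+_{\rho\nu}=\tfrac18\delta_{\mu\nu}e,\qquad {\rm tr}(D_\mu F^+_{\rho\nu})Z^+_{\rho\nu}=-\tfrac16\partial_\mu e .$$

Subtracting the mirror image gives

$$V_\mu=-\tfrac16\partial_\mu{\rm tr}_5E^3-64\pi^2\partial_\nu T_{\mu\nu}-4\,{\rm tr}F_{\mu\rho}[\hat F_{\rho\sigma},j_\sigma].\tag{A.10}$$

Inserting (A.8)–(A.10) into (A.5) yields Eqs. (10) and (11).

## References

[1] I. Halperin and A. Zhitnitsky, hep-ph/9704412.

[2] M. Franz, P.V. Pobylitsa, M.V. Polyakov and K. Goeke, hep-ph/9810343.

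[3] M. Franz, M.V. Polyakov and K. Goeke, hep-ph/0002240.

[4] A. Ali, J. Chay, C. Greub and P. Ko, Phys. Lett. **B424** (1998) 161.

[5] M. Beneke and M. Neubert, hep-ph/0210085.

[6] J.-K. He, C.-J. Fan and C. Wang, arXiv:2607.23737.

[7] K.G. Chetyrkin, B.A. Kniehl, M. Steinhauser and W.A. Bardeen, hep-ph/9807241.

[8] J. Collins, F. Wilczek and A. Zee, Phys. Rev. **D18** (1978) 242; S.D. Bass, R.J. Crewther, F.M. Steffens and A.W. Thomas, hep-ph/0207071.

[9] S.A. Larin, Phys. Lett. **B303** (1993) 113.

[10] L.S. Brown, R.D. Carlitz and C. Lee, Phys. Rev. **D16** (1977) 417.

[11] D.V. Vassilevich, hep-th/0306138.

[12] M. Spira, A. Djouadi, D. Graudenz and P.M. Zerwas, Nucl. Phys. **B453** (1995) 17.

[13] R.V. Harlander and P. Kant, hep-ph/0509189.

[14] U. Aglietti, R. Bonciani, G. Degrassi and A. Vicini, JHEP **01** (2007) 021.

[15] G. Degrassi, S. Di Vita and P. Slavich, arXiv:1107.0914.

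[16] Th. Feldmann, P. Kroll and B. Stech, hep-ph/9802409.

[17] V.A. Novikov, M.A. Shifman, A.I. Vainshtein, M.B. Voloshin and V.I. Zakharov, Nucl. Phys. **B237** (1984) 525.

[18] P. Kroll and K. Passek-Kumerički, hep-ph/0210045.

[19] G.S. Bali, V. Braun, S. Collins, A. Schäfer and J. Simeth, arXiv:2106.05398.

[20] A.E.M. van de Ven, hep-th/9708152.
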